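# Hardy spaces on Siegel half spaces below the critical exponent, and the octonionic Cauchy–Szegő kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary theory of Hardy spaces on the quaternionic Siegel half space is known for $p>2/3$, where it rests on the subharmonicity of $|F|^{2/3}$. We extend it, with the exact norm identity, to all $p>p_0$, where $p_0<2/3$ is independent of the dimension. We show that it fails for small $p$. The method also passes the octonionic exponent $6/7$ and the classical Stein–Weiss exponent. Finally, we compute the Cauchy–Szegő kernel of the octonionic Siegel half space in every dimension, answering a question of Wang, Li and Liao.

## 1. Introduction

Let $\mathbb A=\mathbb H$ or $\mathbb O$, with standard basis $e_0=1,e_1,\dots$, and let $L_a$ denote left multiplication by $a$. For $X=(x,y)\in\mathbb A^n\times\mathbb A$ put
$$h=\operatorname{Re}y-|x|^2,\qquad t=\operatorname{Im}y,\qquad \mathcal U_n(\mathbb A)=\{h>0\}.$$
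We use $(h,x,t)$ as coordinates, and $d\beta=dx\,dt$ on the boundary. A function $F:\mathcal U_n(\mathbb A)\to\mathbb A$ is *regular* if $D=\sum_jL_{e_j}\partial_j$ annihilates it in each of the $n+1$ variables. Set
$$F_s(x,t)=F(x,s+|x|^2+t),\qquad I(s)=\int|F_s|^p\,d\beta,\qquad F^*=\sup_{s>0}|F_s|.$$
The Hardy space $H^p$ consists of the regular $F$ with $\|F\|_{H^p}^p=\sup_{s>0}I(s)<\infty$.

### Known results

Wang, Li and Liao [WLL, Theorem 1.1] proved the following for $\mathbb A=\mathbb H$ and $p>2/3$. The functions $F_s$ converge a.e. and in $L^p$ to a limit $F^b$, these limits form a closed subspace, and $\|F^b\|_p=\|F\|_{H^p}$. They also computed the Cauchy–Szegő kernel, as did Chang, Markina and Wang [CMW].

Chang, Duong, Li, Wang and Wu [CD1, CD2] later obtained kernel estimates and an atomic decomposition for $2/3<p\le1$. They attribute the restriction to the failure of subharmonicity, and expect $H^p$ to behave completely differently for $p<2/3$ [CD2, §1.3].

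For $\mathbb A=\mathbb O$, the boundary theorem is proved in [WLL] for $p>6/7$, and the existence and form of the kernel are left open. The later octonionic kernels known to me concern one variable [WL, Kr, CKS].

The numbers $2/3$ and $6/7$ are the cases $d=4,8$ of the Stein–Weiss exponent [SW]
$$p_c=\frac{d-2}{d-1}.$$
Wolff [Wo] showed that the Stein–Weiss theory fails in $\mathbb R^3_+$ for small $p$; see also [AK]. I know of no earlier boundary theorem for these Hardy spaces with $p<p_c$.

### New results

**Theorem A.** *There are absolute constants $p_{\mathbb H}<2/3$ and $p_{\mathbb O}<6/7$ such that the following hold for all $n\ge1$, $p_{\mathbb A}<p<\infty$ and $F\in H^p(\mathcal U_n(\mathbb A))$.*

1. *$F_s\to F^b$ a.e. and in $L^p$ as $s\to0$. Moreover $\|F^b\|_p\le\|F\|_{H^p}\le\|F^*\|_p\le C_p\|F^b\|_p$, with $C_p$ independent of $n$.*
2. *The boundary values form a closed subspace of $L^p$.*
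3. *If $\mathbb A=\mathbb H$, then $I$ is nonincreasing, and so $\|F^b\|_p=\|F\|_{H^p}$.*

For the Euclidean version, let $d\ge3$. Let $A_0=\mathrm{Id},A_1,\dots,A_{d-1}$ act on a Euclidean space $V$, and suppose that $A(y)=\sum y_jA_j$ satisfies $A(y)^TA(y)=|y|^2\,\mathrm{Id}$. Call $f$ *monogenic* if $\sum A_j\partial_jf=0$. This covers regular functions of one variable. Taking $V$ to be a Clifford algebra, it also covers Stein–Weiss conjugate harmonic systems.

Write $y=(s,t)\in\mathbb R^d_+$. Define $I$ and $H^p$ as before, and put $Nf(t)=\sup_{|t'-t|<s}|f(s,t')|$.

**Theorem B.** *For each such system there is $p_0<p_c$ with the following property. If $p_0<p<\infty$, then every monogenic $f\in H^p(\mathbb R^d_+)$ has a boundary value $f^b$, nontangentially a.e. and in $L^p$, and $\|Nf\|_p\le C\|f^b\|_p$.*

Some lower bound on $p$ is necessary.

**Theorem C.** *For every $n\ge1$ and all sufficiently small $p>0$, no inequality $\|F\|_{H^p}\le C\|F^b\|_p$ holds on $\mathcal U_n(\mathbb H)$, even for rapidly decreasing $F$ that are $C^1$ up to the boundary.*

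The exponents in Theorems A and B come from a compactness argument. I do not obtain numerical values or the optimal exponents.

To state the octonionic kernel, let $u\in S^6\subset\operatorname{Im}\mathbb O$ and $\sigma\in S^7\subset\mathbb O$. Let $\pi_u$ be the orthogonal projection onto the field $\mathbb C_u=\mathbb R+\mathbb Ru$, and write $a'=a-\pi_ua$. Let $P_{u,\sigma}$ be the orthogonal projection onto the plane $\mathbb C_u\sigma$. For $X=(x,y)$ and $Z=(w,v)$, define an $n\times n$ matrix $T$ over $\mathbb C_u$ and a number $r\in\mathbb C_u$ by
$$T_{lm}=\pi_u\big((w_m'\sigma)\,\overline{(x_l'\sigma)}\big),\qquad r=\pi_u(y+\bar v)-2\sum_l\pi_u(x_l)\overline{\pi_u(w_l)}-2\operatorname{tr}T.$$
Then $\operatorname{Re}r=h(X)+h(Z)+|x-w|^2$. Put
$$Q_0=24,\quad Q_1=16\operatorname{tr}T,\quad Q_2=5(\operatorname{tr}T)^2-3\operatorname{tr}(T^2),\quad Q_3=\tfrac13\big((\operatorname{tr}T)^3-\operatorname{tr}(T^3)\big).$$

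**Theorem D.** *The real Hilbert space $H^2(\mathcal U_n(\mathbb O))$ has the $\operatorname{End}_{\mathbb R}(\mathbb O)$-valued reproducing kernel*
$$S(X,Z)c=\frac{(2/\pi)^{4n}}{1440\,\pi^4}\sum_{k=0}^3 2^k(4n+6+k)!\int_{S^6}\!\int_{S^7}\frac{Q_k(T)}{r^{4n+7+k}}\,(P_{u,\sigma}c)\,d\sigma\,du,$$
*where $du$ and $d\sigma$ are the uniform probability measures. In particular, $F(X)=\int S(X,Z)F^b(Z)\,d\beta(Z)$ for every $F\in H^2$.*

The idea behind Theorems A and B is as follows. For $p$ just below $p_c$, the Laplacian of $|f|^p$ is negative only where the refined Kato inequality is nearly an equality. Exact equality forces $f$ to be constant or a Cauchy kernel. The suitably weighted energy of a Cauchy kernel grows from each dyadic scale to the next, so near equality cannot account for almost all of a finite total energy.

## 2. Local facts

Monogenic and regular functions are harmonic. We use the Hardy–Littlewood inequality [FS]: if $f$ is harmonic on a ball $B$ with centre $X$, then
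$$|f(X)|^p\le \frac{C}{|B|}\int_B|f|^p,\tag{2.1}$$
with $C$ locally uniform in $p\in(0,\infty)$. Integrands containing negative powers of $|f|$ are taken to be $0$ where $f=0$. That set is null unless $f\equiv0$.

**Lemma 1.** *If $f$ is monogenic and $|f|\le1$ on the ball $B_2$, then for $q>0$ and $0<\lambda\le1$,*
$$\int_{B_1\cap\{|f|\le\lambda\}}|f|^{q-2}|\nabla f|^2\le C_q\lambda^{q/2}.$$

*Proof.* Choose a Taylor polynomial $P$ of $f$, of degree $m\le C\log(2/\lambda)$, with $|f-P|+|\nabla(f-P)|\le\lambda$ on $B_1$. It is monogenic.

Since $A(\xi)$ is invertible for $\xi\neq0$, the kernel of $(v_j)\mapsto\sum A_jv_j$ contains no matrix of rank one. Hence $|\nabla P|^2$ is at most a constant times the sum of the absolute values of the minors $\partial(P_a,P_b)/\partial(y_i,y_j)$.

Fix one minor and freeze the other variables. By Bézout's theorem, each value of $(P_a,P_b)$ has at most $m^2$ nondegenerate preimages. By the area formula, the integral of the absolute value of the minor over $\{|P|\le2\lambda\}$ is at most $4\pi\lambda^2m^2$. Therefore
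$$\int_{B_1\cap\{|f|\le\lambda\}}|\nabla f|^2\le C\lambda^2\log^2(2/\lambda).$$
Now sum over dyadic ranges of $|f|$. ∎

Let $\Pi$ be the orthogonal projection of $V^d$ onto that kernel:
$$(\Pi v)_j=v_j-\tfrac1dA_j^T\textstyle\sum_kA_kv_k.$$
Where $f\ne0$, put $b=\nabla\log|f|$ and
$$\psi=|f|^{-d/(d-1)}f,\qquad W=|f|^{d/(d-1)}\,\Pi\nabla\psi=\nabla f-\tfrac d{d-1}\Pi(b\otimes f).$$
We have $\langle\nabla f,b\otimes f\rangle=|b|^2|f|^2$ and $|\Pi(b\otimes f)|^2=\frac{d-1}d|b|^2|f|^2$. It follows that
$$|W|^2=|\nabla f|^2-\tfrac d{d-1}\big|\nabla|f|\big|^2,\qquad \Delta|f|^p=p|f|^{p-2}\Big(|W|^2+(p-p_c)\big|\nabla|f|\big|^2\Big).\tag{2.2}$$
The first identity gives the refined Kato inequality. Its link with the twistor equation $\Pi\nabla\psi=0$ is familiar in spin geometry; compare [CGH].

**Lemma 2.**

(a) *A smooth solution of $\Pi\nabla\psi=0$ on a connected open set has the form $A(y)^T\chi+\psi_0$, with $\chi,\psi_0$ constant.*

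(b) *Let $f$ be nonconstant and monogenic on a connected open set $\Omega$, with $W=0$ where $f\ne0$. Then $f=A(y-a)^Tc/|y-a|^d$ with $a\notin\Omega$ and $c\in V$.*

(c) *Let $F(x,y)$ be regular on a convex open set $\Omega\subset\mathbb H^2$. Suppose that $W$, computed in the variable $y$, vanishes where $F\ne0$. Then either $F$ depends only on $x$, or $F=E(\ell)c$. Here $E(z)=\bar z/|z|^4$, $c\in\mathbb H$, and $\ell=y+\alpha x+\gamma$ has no zero in $\Omega$.*

*Proof.* (a) The equation says that $\partial_j\psi=A_j^T\chi$ for some function $\chi$. Equality of mixed derivatives, together with $A_jA_k^T=-A_kA_j^T$, gives $A_k^T\partial_k\chi=-A_j^T\partial_j\chi$ for $j\ne k$. Since $d\ge3$, all these terms vanish.

(b) On a small ball, (a) gives $f=\psi/|\psi|^d$ with $\chi\ne0$. Hence $|\psi|^2=|\chi|^2(|y-a|^2+\kappa)$ for some $a$ and some $\kappa\ge0$. By (2.2), $|f|^{p_c}=|\psi|^{2-d}$ is harmonic, which forces $\kappa=0$. Thus $\psi=A(y-a)^T\chi$.

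By analyticity, $|f|^2|y-a|^{2d-2}$ is a nonzero constant on $\Omega$. So $a\notin\Omega$, and the formula holds throughout $\Omega$.

(c) Suppose $\nabla_yF\not\equiv0$. On a small product of balls, (b) gives $F=E(y-a(x))c(x)$ with $a,c$ smooth and $c\neq0$. Regularity in $x$ reads
$$\sum_je_jE(z)\,\partial_jc-\sum_k\mu_k\,\partial_kE(z)\,c=0,\qquad \mu_k=\sum_je_j\partial_ja_k.$$
For fixed $x$ this holds on an open set of $z$, hence for all $z\neq0$. The two sums have different homogeneities in $z$, so each vanishes.

The sixteen maps $z\mapsto e_jze_k$ are linearly independent over $\mathbb R$. So the first sum shows that $c$ is constant.

For the second sum put $\nu_k=\mu_k-\mu_0e_k$. Since $DE=0$,
$$\sum_{k=1}^3\nu_k\big(\bar e_k|z|^2-4z_k\bar z\big)=0.$$
Taking $z=1$ gives $\sum\nu_k\bar e_k=0$. Then $\sum\nu_kz_k=0$ for all $z$, so every $\nu_k$ vanishes. This says that $\partial_j\bar a=\bar e_j\mu_0$. By (a), $a=-\alpha x-\gamma$ with $\alpha,\gamma$ constant. Conclude by analyticity as in (b). ∎

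## 3. An integrated Kato inequality

We treat two settings together.

* **(H)** $\mathcal U=\mathbb R^d_+$, $h=y_0$, $F$ is monogenic, there is no variable $x$, and $\theta=\frac12$.
* **(Q)** $\mathcal U=\mathcal U_1(\mathbb H)$, $d=4$, $F$ is regular, and $\theta=0$.

Throughout this section $p_c-\frac1{10}\le p\le p_c$, and $W$ is computed in $y$. Define
$$\mathcal E=|F|^{p-2}|\nabla_yF|^2,\qquad \mathcal D=|F|^{p-2}|W|^2,\qquad \mathcal T=\mathcal E+h^{-3/4}\mathcal K.$$
In (H) we set $\mathcal K=0$. In (Q) we set
$$\mathcal K=|F|^{p-5/2}|YF|^{5/2},\qquad Y_jF=\partial_{x_j}F+d_yF(2\bar xe_j)\quad(0\le j\le3).$$

Suppose $|F|\le1$ on a fixed neighbourhood of a compact set $K\subset\mathcal U$. Then $\mathcal T\le C|F|^{1/20-2}|\nabla F|^2$ on $K$. Lemma 1, applied in $x$ and in $y$ separately, gives
$$\int_{K\cap\{|F|\le\lambda\}}\mathcal T\le C\lambda^{1/40}\qquad(0<\lambda\le1).\tag{3.1}$$

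### Symmetries

For $s>0$, $w\in\mathbb H$ and $t'\in\operatorname{Im}\mathbb H$, let
$$g=g_{s,w,t'}:(x,y)\mapsto\big(w+\sqrt s\,x,\ sy+2\sqrt s\,\bar wx+|w|^2+t'\big).$$
In (H) omit $x$ and $w$, and take $t'\in\mathbb R^{d-1}$.

The identity $D[f(\alpha x)]=\bar\alpha(Df)(\alpha x)$ shows that $F\circ g$ is again regular. Also $h\circ g=sh$ and $Y_j(F\circ g)=\sqrt s\,(Y_jF)\circ g$. Hence $\mathcal T[F\circ g]=s^2\,\mathcal T[F]\circ g$, and likewise for $\mathcal E$ and $\mathcal D$.

Write $[U](s)=\int U(s,x,t)\,dx\,dt$. For each $X\in\mathcal U$, a change of variables of Jacobian one gives
$$\int U(g_{s,w,t'}X)\,dw\,dt'=[U]\big(s\,h(X)\big).\tag{3.2}$$
For $F\in H^p$, (2.1), (3.1) and (3.2) therefore yield
$$\int\sup_K|F\circ g_{s,w,t'}|^p\,dw\,dt'\le C_K\|F\|_{H^p}^p,\qquad \int_s^{2s}[\mathcal T]\le \frac Cs\|F\|_{H^p}^p.\tag{3.3}$$

### A test function

The *model densities* on an open set $\Omega\subset\mathcal U$ are the following nonnegative functions.

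* In (H): the constants, and $c|y-a|^{-d}$ with $a\notin\Omega$.
* In (Q): the functions $m_1(x)+h^{-3/4}m_2(x)$ with $m_1,m_2\ge0$ locally integrable, and the functions
$$c_1|\ell|^{-4}+c_2h^{-3/4}|\ell|^{-9/2}|\alpha_1+\beta_1\bar x|^{5/2}.$$
Here $c_1,c_2\ge0$, $(\alpha_1,\beta_1)$ is a unit vector of $\mathbb H^2$, and $\ell=\alpha x+\beta y+\gamma$ has no zero in $\Omega$.

By Lemma 2, if $\Omega$ is convex, $p=p_c$ and $W=0$, then $\mathcal T$ is a model density. In (Q) this uses $Y_j(y+\alpha x+\gamma)=(\alpha+2\bar x)e_j$.

**Lemma 3.** *There are a convex open set $\Omega\Subset\mathcal U$ and a bounded function $\phi$, compactly supported in $\Omega$, such that $\int\phi\,h^{-1-\theta}>0$ and $\int\phi\,U\le0$ for every model density $U$ on $\Omega$.*

*Proof in (H).* Let $P_s$ be the Poisson kernel and $P^R_s=P_s\mathbf 1_{|t|<R}$. Define $\phi$ by
$$\int\phi\,U=\int_1^2\!\!\int_{|t|<1}\Big((P_s^R*U(s,\cdot))(t)-2U(2s,t)\Big)\,dt\,ds.$$
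Choose $R$ so that $\int P_s^R>2^{-1/2}$ for $1\le s\le2$. Then $\int\phi\,h^{-3/2}>0$ and $\int\phi<0$.

If $a=(-b,a_1)$ with $b\ge0$, then $U=|y-a|^{-d}$ is a constant multiple of $(s+b)^{-1}P_{s+b}(t-a_1)$. Therefore
$$P_s^R*U(s,\cdot)<\frac{2s+b}{s+b}\,U(2s,\cdot)\le2U(2s,\cdot).$$
So $(1+|a|)^d\int\phi\,|y-a|^{-d}$ is negative on the closed lower half space and at $a=\infty$. By continuity it is negative for all $a$ outside some compact subset of $\mathcal U$. Choose $\Omega$ to contain this subset and $\operatorname{supp}\phi$.

*Proof in (Q).* Let $\mathcal B=\{|x|<1,\ |t|<1\}$. For a small $\delta>0$, define $\phi$ by
$$\int\phi\,U=\int_\delta^{2\delta}\!\!\int_{\mathcal B}\Big(U(s,x,t)-\tfrac74U(2s,x,t)\Big)\,dx\,dt\,ds.$$
Since $2^{3/4}<\frac74<2$, we have $\int\phi\,h^{-1}>0$, and $\int\phi\,U\le0$ for densities of the first kind.

For the second kind, normalize $|\alpha|^2+|\beta|^2+|\gamma|^2=1$. Let $\mathcal L(\Omega)$ be the set of normalized $\ell$ with no zero in $\Omega$. It is compact, because a zero of a surjective affine map persists under perturbation.

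We claim that for $\ell\in\mathcal L(\mathcal U)$ and $0\le s\le1$,
$$\big|\{(x,t)\in\mathcal B:|\ell(s,x,t)|<\lambda\}\big|\le C\lambda^5.\tag{3.4}$$
If $\beta=0$, then $\alpha=0$ and $|\ell|=1$. Otherwise write $\ell=\beta(y-2\bar wx+c)$. The real part of the bracket is $h+|x-w|^2+\operatorname{Re}c-|w|^2$. The absence of zeros gives $\operatorname{Re}c\ge|w|^2$, and hence $|\alpha|^2\le4|\beta||\gamma|$.

If $|\beta|$ is below a small absolute constant, it follows that $|\ell|\ge\frac12$ on $[0,1]\times\mathcal B$. If not, the condition $|\ell|<\lambda$ confines $x$ to a ball of radius $C\sqrt\lambda$, and then $t$ to a ball of radius $C\lambda$. This proves (3.4).

Let $J(s)$ be the integral over $\mathcal B$, at height $s$, of either $|\ell|^{-4}$ or $|\ell|^{-9/2}|\alpha_1+\beta_1\bar x|^{5/2}$. By (3.4) and Vitali's theorem, $J$ is positive and jointly continuous on the compact parameter set $[0,1]\times\mathcal L(\mathcal U)\times S^7$. So we can fix $\delta$ such that $J(2s)\ge0.99J(s)$ for all $s\le2\delta$ and all parameters.

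Since $0.99\cdot\frac74\cdot2^{-3/4}>1$, both $|\ell|^{-4}$ and $h^{-3/4}|\ell|^{-9/2}|\alpha_1+\beta_1\bar x|^{5/2}$ have strictly negative integral against $\phi$. By continuity this persists for $\ell$ in a neighbourhood of $\mathcal L(\mathcal U)$. As $\Omega$ exhausts the convex set $\mathcal U$, the compact sets $\mathcal L(\Omega)$ decrease to $\mathcal L(\mathcal U)$. So they eventually lie in that neighbourhood. ∎

### The compactness step

**Lemma 4.** *For every $\eta>0$ there is $C_\eta$ such that, for $p_c-1/C_\eta\le p\le p_c$ and all monogenic (respectively regular) $F$ on $\mathcal U$,*
$$\int\phi\,\mathcal T\le C_\eta\int_\Omega\mathcal D+\eta\int_\Omega\mathcal T.$$

*Proof.* Otherwise there are $p_k\to p_c$ and $F_k$ with
$$\int\phi\,\mathcal T_k>k\int_\Omega\mathcal D_k+\eta\tau_k,\qquad\tau_k:=\int_\Omega\mathcal T_k\in(0,\infty).\tag{3.5}$$
In particular $\int_\Omega\mathcal D_k=o(\tau_k)$. Normalize so that $\tau_k+\int_\Omega|F_k|^{p_k}=1$. By (2.1) we may assume that $F_k\to F$ in $C^\infty_{\rm loc}(\Omega)$, and also that $\tau_k\to\tau$.

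*Case $\tau>0$.* The densities converge locally uniformly on $\{F\ne0\}$, so $W[F]=0$ there. Estimate (3.1) controls the set where $|F|$ is small, uniformly in $k$. Hence $\mathcal T_k\to\mathcal T[F]$ in $L^1_{\rm loc}(\Omega)$, also when $F\equiv0$. The limit is a model density, but (3.5) gives $\int\phi\,\mathcal T[F]\ge\eta\tau>0$. This contradicts Lemma 3.

*Case $\tau=0$.* Put $u_k=|F_k|^{p_k/2}$, which lies in $W^{1,2}(\Omega)$ by Lemma 1. On $\Omega$,
$$|\nabla u_k|^2\le C\big(\mathcal E_k+\mathcal K_k^{4/5}|F_k|^{p_k/5}\big).$$
By Hölder's inequality $\|\nabla u_k\|_2\to0$, while $\|u_k\|_2\to1$. Poincaré's inequality shows that $|F|$ is a nonzero constant. Being harmonic, $F$ is then constant.

The harmonic functions $\tau_k^{-1/2}\nabla_yF_k$ are therefore bounded in $L^2_{\rm loc}$. Along a subsequence they converge in $C^\infty_{\rm loc}$ to some $G$.

Let $\Lambda$ be the differential of $v\mapsto|v|^{-d/(d-1)}v$ at $F$. It is invertible. Since $\int_\Omega\mathcal D_k=o(\tau_k)$, we have $\Pi(\Lambda G)=0$. On each convex slice $x=\text{const}$, the field $\Lambda G$ is a gradient in $y$. By Lemma 2(a), $G$ is independent of $y$. Thus $\mathcal E_k/\tau_k\to m_1(x)$ locally uniformly.

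In (Q), we have $\tau_k^{-2/5}\nabla_yF_k\to0$ in $C^\infty_{\rm loc}$, and $\tau_k^{-2/5}YF_k$ is bounded in $L^{5/2}_{\rm loc}$. Hence the harmonic functions $\tau_k^{-2/5}\nabla_xF_k$ converge along a subsequence, to a limit independent of $y$. Thus $\mathcal K_k/\tau_k\to m_2(x)$ locally uniformly.

So $\mathcal T_k/\tau_k$ converges locally uniformly to a model density. This again contradicts (3.5) and Lemma 3. ∎

**Proposition 5.** *There is $p_0<p_c$ such that the following holds for $p_0<p\le p_c$ and $F\in H^p(\mathcal U)$. The function $I$ is $C^1$, $I'$ is locally absolutely continuous, $I'(s)=O(1/s)$, and for a.e. $\varepsilon>0$,*
$$\int_\varepsilon^\infty(s-\varepsilon)^\theta[\mathcal E](s)\,ds\le C\int_\varepsilon^\infty(s-\varepsilon)^\theta I''(s)\,ds.\tag{3.6}$$

*Proof.* First suppose that $\int_0^\infty s^\theta[\mathcal T]\,ds<\infty$. Apply Lemma 4 to $F\circ g_{s,w,t'}$ and integrate against $s^{\theta-2}\,ds\,dw\,dt'$. By (3.2),
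$$\Big(\int\phi\,h^{-1-\theta}\Big)\int_0^\infty s^\theta[\mathcal T]\,ds\le\Big(\int_\Omega h^{-1-\theta}\Big)\int_0^\infty s^\theta\big(C_\eta[\mathcal D]+\eta[\mathcal T]\big)\,ds.$$
Fix $\eta$ small enough to absorb the last term. We obtain $\int s^\theta[\mathcal E]\le C_0\int s^\theta[\mathcal D]$, with $C_0$ independent of $p\in[p_c-1/C_\eta,p_c]$.

For general $F\in H^p$, the translate $F(x,y+\varepsilon)$ satisfies the finiteness assumption for a.e. $\varepsilon$. Indeed, (3.3) controls large heights because $\theta<1$. The local integral $\int_\varepsilon^{2\varepsilon}(s-\varepsilon)^{-3/4}[\mathcal K]\,ds$ is finite for a.e. $\varepsilon$ by Fubini's theorem. Hence
$$\int_\varepsilon^\infty(s-\varepsilon)^\theta[\mathcal E]\,ds\le C_0\int_\varepsilon^\infty(s-\varepsilon)^\theta[\mathcal D]\,ds.\tag{3.7}$$

Next, $|\Delta_y(|F|^2+\delta)^{p/2}|\le C\mathcal E$ a.e., uniformly in $\delta>0$. So (2.2) holds for $\Delta_y|F|^p$ in the sense of distributions. Integrate it over $(x,t)$, using cutoffs and (3.3). This gives, as distributions,
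$$|I''|\le C[\mathcal E],\qquad I''\ge p\,[\mathcal D]-p(p_c-p)[\mathcal E].$$
The function $I$ is continuous by the first bound in (3.3), and it is bounded. The second bound in (3.3) now gives the stated regularity and the decay of $I'$. If also $p_c-p\le1/(2C_0)$, then (3.7) gives (3.6). ∎

## 4. Proofs of Theorems A and B

*Proof of Theorem B.* For $p>p_c$, the function $|f|^{p_c}$ is subharmonic by (2.2), and the classical argument of [SW] applies. So let $p_0<p\le p_c$. Fix $\varepsilon>0$, and put $G(s,t)=f(s+\varepsilon,t)$ and $M=\|f\|_{H^p}^p$.

*Energy bound.* Apply (3.6) at $\varepsilon+\sigma$ and integrate against $\sigma^{-1/2}d\sigma$ over $(0,R)$. The resulting weight is
$$\omega(s)=\int_0^R(s-\sigma)_+^{1/2}\sigma^{-1/2}\,d\sigma.$$
It equals $\pi s/2$ for $s\le R$, and $\omega'(s)=\arcsin\sqrt{R/s}$ for $s>R$. In particular it is concave. Integrating by parts twice,
$$\int_0^\infty\omega(s)I''(\varepsilon+s)\,ds=\frac\pi2I(\varepsilon)+\int_0^\infty\omega''(s)I(\varepsilon+s)\,ds\le\frac\pi2I(\varepsilon).$$
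Letting $R\to\infty$ gives
$$\int_{\mathbb R^d_+}s\,|G|^{p-2}|\nabla G|^2\le C\,I(\varepsilon).\tag{4.1}$$

*Maximal bound.* Let $\mathsf SG(t)^2=\int_{|t'-t|<s}s^{2-d}|\nabla G|^2$ be the area integral. Let $\mathsf S_R$ and $N_R$ denote the truncations to $s<R$. Hölder's inequality and (4.1) give
$$\|\mathsf S_RG\|_p^p\le C\big(\|N_RG\|_p^p\big)^{1-p/2}I(\varepsilon)^{p/2},\qquad0<R\le\infty.\tag{4.2}$$
We also use the theorem of Fefferman and Stein [FS, Theorem 8]: if $u$ is harmonic and tends to $0$ as $s\to\infty$, then $\|Nu\|_p\le C\|\mathsf Su\|_p$.

For finite $R$, (3.3) shows that $N_RG\in L^p$. It also shows that the function
$$m(s,t)=\sup\{|G(\sigma,t')|:s/2\le\sigma\le4s,\ |t'-t|\le4s\}$$
satisfies $\|m(s,\cdot)\|_p^p\le CM$. For $u(s,t)=G(s,t)-G(s+R,t)$, interior derivative estimates give
$$N_RG\le Nu+m(R,\cdot),\qquad \mathsf Su\le \mathsf S_RG+C\sum_{k\ge0}2^{-k}m(2^kR,\cdot).$$
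Together with (4.2), these imply $\|N_RG\|_p^p\le CM$ uniformly in $R$. Hence $NG\in L^p$.

Now use (4.2) with $R=\infty$, and the Fefferman–Stein theorem for $G$ itself. This gives $\|NG\|_p^p\le CI(\varepsilon)$. Letting $\varepsilon\to0$,
$$\|Nf\|_p^p\le C\liminf_{\varepsilon\to0}I(\varepsilon).$$
In particular $f$ is nontangentially bounded a.e. By Calderón's local Fatou theorem [St, Ch. VII], it has nontangential limits a.e. Dominated convergence gives convergence in $L^p$, and then $\|Nf\|_p\le C\|f^b\|_p$. ∎

*Proof of Theorem A.* We slice, as in [WLL]. Fix $x$ and $\varepsilon>0$. Apply (2.1) on balls of a fixed small radius centred at $(x,|x|^2+\varepsilon+y)$, where $\operatorname{Re}y>0$, and integrate over $\operatorname{Im}y$. This shows that $y\mapsto F(x,|x|^2+\varepsilon+y)$ belongs to $H^p(\mathbb R^d_+)$, where $d=\dim\mathbb A$.

Apply Theorem B and integrate in $x$:
$$\int\sup_{s>\varepsilon}|F_s|^p\,d\beta\le C\,I(\varepsilon).$$
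Neither the constant nor the range of $p$ depends on $n$. Hence $F^*\in L^p$, and for a.e. $x$ the slice $F(x,|x|^2+\cdot)$ lies in $H^p(\mathbb R^d_+)$. Theorem B, dominated convergence and the last inequality give (1).

By (2.1), convergence in $H^p$ implies locally uniform convergence. So $H^p$ is complete, by Fatou's lemma. With (1), this gives (2).

For $p>2/3$, assertion (3) follows from the norm identity of [WLL], applied to vertical translates of $F$. Let $p\le2/3$ lie also in the range of Proposition 5 for (Q). If $n=1$, then (3.6) with $\theta=0$ gives
$$-I'(\varepsilon)=\int_\varepsilon^\infty I''\ge0\quad\text{for a.e. }\varepsilon.$$
For general $n$, consider
$$(x_1,y)\mapsto F\big(x_1,\dots,x_n,\ y+|x_2|^2+\dots+|x_n|^2\big).$$
Since $F^*\in L^p$, this function lies in $H^p(\mathcal U_1(\mathbb H))$ for a.e. $(x_2,\dots,x_n)$. Apply the case $n=1$ and integrate. ∎

## 5. Proof of Theorem C

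We adapt Wolff's method of small-scale corrections [Wo]. Let $\mathcal S$ be the class of regular functions on $\mathcal U_n(\mathbb H)$ that are $C^1$ up to the boundary, with $F$ and $\nabla F$ rapidly decreasing.

**A building block.** Take a nonzero smooth radial function $a\ge0$ on $\operatorname{Im}\mathbb H$, supported in $1\le|\xi|\le2$. Put $\hat\xi=\xi/|\xi|$ and
$$G(x,y)=\int e^{-|\xi|\operatorname{Re}y}\big(\cos\langle\xi,t\rangle-\hat\xi\sin\langle\xi,t\rangle\big)a(\xi)\,d\xi.$$
Then $G\in\mathcal S$. For fixed $\operatorname{Re}y$, Fourier inversion and Plancherel's theorem give $\int G\,dt=\int\operatorname{Re}(G^2)\,dt=0$. Similarly, $\int\operatorname{Re}(G^3)\,dt$ is a positive multiple of
$$\int_{\xi_1+\xi_2+\xi_3=0}\Big(1+\sum_{i<j}\langle\hat\xi_i,\hat\xi_j\rangle\Big)\prod_ia(\xi_i)e^{-|\xi_i|\operatorname{Re}y}.$$
This is negative, because the cosines of the angles of a nondegenerate triangle have sum greater than $1$. Therefore, for small $\lambda>0$,
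$$\int\log|1+\lambda G|\,d\beta=\frac{\lambda^3}3\int\operatorname{Re}(G^3)\,d\beta+O(\lambda^4)<0.$$
Replace $G$ by such a multiple, with $|G|\le\frac14$. Then $\int(|1+G|^p-1)\,d\beta<0$ for all small $p>0$. Fix such a $p$.

**Periodization.** Define $g_{s,w,t'}$ for general $n$ by reading $\bar wx$ as $\sum\bar w_lx_l$. The maps $g_{1,w,t'}$ with $w\in(R\mathbb Z)^{4n}$ and $t'\in(R^2\mathbb Z)^3$ form a group $\Gamma$. On the boundary it has the fundamental domain
$$B_R=[-R/2,R/2)^{4n}\times[-R^2/2,R^2/2)^3.$$
Put $H=\sum_{\gamma\in\Gamma}G\circ\gamma^{-1}$. As $R\to\infty$, the norms of $H-G$ in $L^1(B_R)$ and $L^\infty(B_R)$ tend to $0$. So we can fix $R$ such that the mean $\kappa$ of $|1+H|^p$ over $B_R$ is less than $1$.

**Correction.** Let $\delta_s=g_{s,0,0}$. For $0\ne F\in\mathcal S$, put
$$F^{(s)}=F+\sum_{\gamma\in\Gamma}\big(G\circ\gamma^{-1}\circ\delta_s^{-1}\big)\,F(\delta_s\gamma(0)).$$
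The constants multiply on the right, so $F^{(s)}$ is regular. By the rapid decay of $F$ and $G$, it lies in $\mathcal S$. For the same reason, on the boundary,
$$F^{(s)}=(1+H\circ\delta_s^{-1})F+O\big(\sqrt s\,(1+|X|)^{-m}\big)\quad\text{for every }m.$$
Summing over the small cells $\delta_s\gamma B_R$ gives $\|(F^{(s)})^b\|_p^p\to\kappa\|F^b\|_p^p$ as $s\to0$.

At an interior point $X$, the height of $\delta_s^{-1}X$ tends to infinity, so $F^{(s)}(X)\to F(X)$. Fatou's lemma gives $\liminf\|F^{(s)}\|_{H^p}\ge\|F\|_{H^p}$.

Hence the infimum $\iota$ of $\|F^b\|_p^p/\|F\|_{H^p}^p$ over $\mathcal S\setminus\{0\}$ satisfies $\iota\le\kappa\iota$. So $\iota=0$. ∎

## 6. Proof of Theorem D

### Step 1. Reduction to Fock spaces

As for complex Siegel domains [Gi], we take the Fourier transform in $t$. Complexify the values to $\mathbb O\otimes\mathbb C$. Write $\xi=\rho u$ with $\rho>0$ and $u\in S^6$. The operator $\Pi_u=\frac12(1+iL_u)$ is the orthogonal projection onto $V_u=\ker(L_u+i)$.

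Let $\mathcal F_\xi$ be the space of functions $f:\mathbb O^n\to V_u$ with $D_{x_l}f=0$ for all $l$ and
$$\|f\|^2=\int|f|^2e^{-2\rho|x|^2}dx<\infty.$$
We claim that the elements of $H^2\otimes\mathbb C$ are exactly the functions
$$F(x,y)=(2\pi)^{-7}\!\int e^{-\rho\operatorname{Re}y+i\langle\xi,t\rangle}f_\xi(x)\,d\xi,\qquad\|F\|_{H^2}^2=(2\pi)^{-7}\!\int\|f_\xi\|^2d\xi<\infty,\tag{6.1}$$
where $f_\xi\in\mathcal F_\xi$ is a measurable family.

Let $F\in H^2\otimes\mathbb C$. Almost every slice of $F$ is the Poisson integral of its boundary value. So the partial Fourier transform of $F$ is $e^{-\rho\operatorname{Re}y}f_\xi(x)$, where $f_\xi(x)=e^{\rho|x|^2}\widehat{F^b}(x,\xi)$. For a.e. $\xi$, the equations for $F$ become $(1-iL_u)f_\xi=0$ and $D_{x_l}f_\xi=0$. The norm formula is Plancherel's theorem.

Conversely, the mean value property gives
$$|f(x)|\le C\rho^{2n}e^{\rho(|x|+\rho^{-1/2})^2}\|f\|\qquad(f\in\mathcal F_\xi).$$
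So the integral in (6.1) converges absolutely and locally uniformly, and defines a regular function with the stated norm.

Let $K_\xi(x,w)$ be the reproducing kernel of $\mathcal F_\xi$, extended by zero on $V_u^\perp$. By (6.1), the functional $F\mapsto\langle F(w,v),c\rangle$ is represented by the family $e^{-\rho\operatorname{Re}v-i\langle\xi,\operatorname{Im}v\rangle}K_\xi(\cdot,w)c$. Hence the reproducing kernel of $H^2$ exists and equals
$$S(X,Z)=(2\pi)^{-7}\int e^{-\rho\operatorname{Re}(y+\bar v)+i\langle\xi,\operatorname{Im}(y+\bar v)\rangle}K_\xi(x,w)\,d\xi.\tag{6.2}$$

Regard $\mathbb O$ as a four-dimensional Hilbert space over $\mathbb C_u$, acting on the left, with Hermitian form $(c_1,c_2)=\pi_u(c_1\bar c_2)$. The isometry $\sqrt2\,\Pi_u$ identifies it with $V_u$, and $u$ with $-i$. Let $k_\xi$ be the kernel of $\mathcal F_\xi$ in this picture, so that $K_\xi=k_\xi\Pi_u$.

Choose an orthonormal basis of $N_u=\mathbb C_u^\perp\cong\mathbb R^6$. Let $L_1,\dots,L_6$ be the corresponding left multiplications, and let $x_{li}$ be the coordinates of $x_l'$. Then
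$$D_{x_l}=(\partial_0+L_u\partial_u)+D_l',\qquad D_l'=\sum_{i=1}^6L_i\partial_{li}.$$
The first term commutes with $L_u$ and the second anticommutes with it. So they vanish separately on $\mathcal F_\xi$. Thus the elements of $\mathcal F_\xi$ are holomorphic in each $\pi_ux_l$ and are annihilated by each $D'_l$.

The homogeneous parts of an entire harmonic function are orthogonal for the Gaussian weight, so polynomials are dense in $\mathcal F_\xi$. Hence $\mathcal F_\xi$ is the tensor product of the usual Fock space of $\mathbb C_u^n$ and the completion of
$$\mathcal M=\{f:N_u^n\to\mathbb O\text{ polynomial}:\ D_1'f=\dots=D_n'f=0\}.$$

### Step 2. The structure of $\mathcal M$

The products $L_iL_j$ make $\mathbb O$ a half-spin module of $\operatorname{Spin}(6)\cong SU(4)$, which acts transitively on $S^7$. The space $\mathcal M$ is invariant under $\operatorname{Spin}(6)\times GL_n$. Writing $\mathbb S_\lambda$ for Schur functors, the Cauchy decomposition gives
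$$\mathcal M=\bigoplus_\lambda\mathcal M_\lambda,\qquad\mathcal M_\lambda=E_\lambda\otimes\mathbb S_\lambda(\mathbb C^n),\qquad E_\lambda\subset\mathbb S_\lambda(\mathbb C^6)\otimes\mathbb O.$$
Here $\lambda$ runs over partitions with at most $\min(n,6)$ parts. For $n\le3$ the next lemma is contained in [VSC] and [LS, §4]. We give a proof for all $n$.

**Lemma 6.** *If $E_\lambda\ne0$, then $\lambda$ has at most three parts, $E_\lambda$ is irreducible, and*
$$\frac{\dim E_\lambda}{\dim\mathbb S_\lambda(\mathbb C^3)}=\frac{\Theta(\lambda)}6,\qquad\Theta(\lambda)=(\lambda_1+\lambda_2+4)(\lambda_1+\lambda_3+3)(\lambda_2+\lambda_3+2).$$

*Proof.* Put $G_{ij}=\sum_lx_{li}\partial_{lj}$ and $R_{ij}=G_{ij}-G_{ji}$. The Casimir operator of $\operatorname{Spin}(6)$ is
$$-\sum_{i<j}\big(R_{ij}-\tfrac12L_iL_j\big)^2=\sum_{i,j}G_{ij}G_{ji}-\sum_{i,j}G_{ij}^2+\sum_{i<j}L_iL_jR_{ij}+\tfrac{15}4.$$
On $\mathcal M$ we have $\sum_j\partial_{lj}\partial_{mj}=-\frac12(D_l'D_m'+D_m'D_l')=0$ and $\sum_lL_{x_l'}D_l'=0$. Hence the second and third sums both equal $\sum_iG_{ii}$ there, and they cancel.

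The first sum is the Casimir operator of $\mathfrak{gl}_6$. So the eigenvalue on $E_\lambda$ is
$$\sum_{i=1}^6\lambda_i(\lambda_i+7-2i)+\tfrac{15}4=c(\nu)+2\sum_{i=1}^3\lambda_i\lambda_{7-i}.\tag{6.3}$$
Here $\nu_i=\lambda_i-\lambda_{7-i}+\frac12$, and $c(\mu)=\sum_{i=1}^3\mu_i(\mu_i+6-2i)$ is the Casimir eigenvalue for highest weight $\mu$.

Let $\mu$ be a highest weight in $E_\lambda$, and put $\mu^+=(\mu_1,\mu_2,|\mu_3|)$. Every weight of $\mathbb S_\lambda(\mathbb C^6)\otimes\mathbb O$ has entries $a_i-a_{7-i}\pm\frac12$, where $a$ is majorized by $\lambda$. So the partial sums of $\mu^+$ are at most those of $\nu$. Abel summation in
$$c(\nu)-c(\mu)=\sum_i(\nu_i-\mu^+_i)(\nu_i+\mu^+_i+6-2i)$$
shows that $c(\mu)\le c(\nu)$, with equality only if $\mu^+=\nu$. Comparison with (6.3) gives $\lambda_4=0$ and $\mu^+=(\lambda_1+\frac12,\lambda_2+\frac12,\lambda_3+\frac12)$.

Such a weight can arise only as $(\lambda_1,\lambda_2,\pm\lambda_3)+(\frac12,\frac12,\pm\frac12)$, with equal signs. Just one of the two signs occurs in a half-spin module, and the resulting weight has multiplicity one. So $E_\lambda$ is irreducible. Weyl's dimension formula gives the stated ratio. ∎

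### Step 3. The kernel of $\mathcal M$

Put $a=2\rho$, and give $\mathcal M$ the weight $e^{-a|x'|^2}$. On harmonic polynomials of a given degree, this inner product is a multiple of the Fischer inner product. So $\operatorname{Spin}(6)\times U(n)$ acts unitarily, and the spaces $\mathcal M_\lambda$ are mutually orthogonal.

For $\sigma\in S^7$, let $\mathcal H_\sigma$ consist of the elements of $\mathcal M$ with values in $\mathbb C_u\sigma$. The map $b\mapsto b\sigma$ is an isometry of $N_u$ onto $(\mathbb C_u\sigma)^\perp\cong\mathbb C_u^3$. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be a unitary basis of the latter space. For a $\mathbb C_u$-valued function $\varphi$, viewed as a function of the vectors $x_l'\sigma$,
$$D_l'(\varphi\sigma)=\sum_{k=1}^3\big(\partial_{l,\epsilon_k}\bar\varphi+u\,\partial_{l,u\epsilon_k}\bar\varphi\big)\epsilon_k.$$
Thus $\mathcal H_\sigma$ consists of the $\varphi\sigma$ with $\varphi$ an antiholomorphic polynomial in the $x_l'\sigma$. Its completion has the Fock kernel $(a/\pi)^{3n}e^{a\operatorname{tr}T}P_{u,\sigma}$.

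By the Cauchy decomposition, $\mathcal H_\sigma\cap\mathcal M_\lambda\cong\mathbb S_\lambda(\mathbb C^3)\otimes\mathbb S_\lambda(\mathbb C^n)$. The kernel of this subspace is obtained by keeping the $\lambda$-term of the Schur expansion
$$e^{a\operatorname{tr}T}=\sum_\lambda\frac{f^\lambda}{|\lambda|!}\,s_\lambda(aT),$$
where $f^\lambda$ is the number of standard tableaux of shape $\lambda$.

Average over $\sigma$ the orthogonal projections of $\mathcal M_\lambda$ onto $\mathcal H_\sigma\cap\mathcal M_\lambda$. The average commutes with $\operatorname{Spin}(6)\times U(n)$, so it is a scalar by Lemma 6 and Schur's lemma. Taking traces shows that the scalar is $6/\Theta(\lambda)$. Therefore the completion of $\mathcal M$ has the kernel
$$\frac16\Big(\frac a\pi\Big)^{3n}\int_{S^7}\sum_{\lambda_4=0}\Theta(\lambda)\frac{f^\lambda}{|\lambda|!}\,s_\lambda(aT)\,P_{u,\sigma}\,d\sigma.\tag{6.4}$$

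The matrix $T$ has rank at most three, so we may sum the series in three variables $z_1,z_2,z_3$. Let $p_k=\sum z_i^k$, and let $\Delta$ be the Vandermonde determinant. By the bialternant formula, $\Delta s_\lambda$ is an eigenfunction of
$$\mathcal R=\prod_{i<j}(z_i\partial_i+z_j\partial_j+1)$$
with eigenvalue $\Theta(\lambda)$. The series therefore equals $\Delta^{-1}\mathcal R(\Delta e^{p_1})=Qe^{p_1}$. Here $Q$ is a symmetric cubic polynomial with leading part
$$\prod_{i<j}(z_i+z_j)=\tfrac13(p_1^3-p_3).$$

At $\lambda=\emptyset,(1),(2),(1,1)$, the values of $\Theta$ are $24,40,60,72$. So the series begins $24+40p_1+(33p_1^2-3p_2)$. The lower terms of $Q$ are therefore $24+16p_1+(5p_1^2-3p_2)$. Thus $Q=Q_0+Q_1+Q_2+Q_3$.

### Step 4. Conclusion

Multiplying (6.4) by the Fock kernel of $\mathbb C_u^n$ gives
$$e^{-\rho\,\pi_u(y+\bar v)}k_\xi(x,w)=\frac16\Big(\frac{2\rho}\pi\Big)^{4n}\sum_{k=0}^3(2\rho)^k\int_{S^7}Q_k(T)\,e^{-\rho r}P_{u,\sigma}\,d\sigma.$$
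The integrand of (6.2) is this operator composed with $\Pi_u$. The operator is unchanged when $u$ is replaced by $-u$, and $\Pi_u+\Pi_{-u}=1$. So we may replace $\Pi_u$ by $\frac12$.

Finally, $d\xi=\frac{16\pi^3}{15}\rho^6\,d\rho\,du$ and $\operatorname{Re}r>0$. Use $\int_0^\infty\rho^me^{-\rho r}d\rho=m!\,r^{-m-1}$ and
$$(2\pi)^{-7}\cdot\frac{16\pi^3}{15}\cdot\frac1{12}=\frac1{1440\pi^4}.$$
This gives the stated formula. For interior $X$, the formula is continuous in $Z$ up to the boundary. Since $S(X,Z)=S(Z,X)^T$, the reproducing property is the asserted integral representation. ∎

**Remark.** At $w=0$ we have $T=0$. Also $\int P_{u,\sigma}\,d\sigma=\frac14$, and $\int(\pi_u\nu)^{-7}du=\bar\nu/|\nu|^8$ for $\operatorname{Re}\nu>0$. So in that case $S$ is left multiplication by
$$\Big(\frac2\pi\Big)^{4n}\frac{\partial^{4n}}{\partial\nu_0^{4n}}\,\frac3{\pi^4}\frac{\bar\nu}{|\nu|^8},\qquad\nu=y+\bar v.$$
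This agrees, constant included, with the formula of [WLL, Theorem 1.2] read formally in dimension $8$.
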